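# Crown-free semigroups: sharp dilation and C\*-envelope theorems for semicrossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuller proved a dilation theorem for Nica-covariant representations of direct sums of subsemigroups of $\mathbb R_+$, and computed the C\*-envelopes of the associated isometric semicrossed products by automorphisms. We determine exactly which commutative summands can be allowed and exactly how much Nica covariance can be omitted. In particular, all contractive representations of a commutative cancellative monoid dilate to isometries if and only if its divisibility order has interpolation and contains no crown. The same criterion holds for right amenable monoids and for graded monoids, including all Artin monoids. We extend the C\*-envelope formula to endomorphisms of arbitrary unital operator algebras under a sharp hypothesis, and answer a question of Davidson, Fuller and Kakariadis in the negative.

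## 1. Introduction

All monoids are cancellative and are written multiplicatively, with identity $e$. No countability or continuity is assumed. We write $p\le q$ if $q=pr$ for some $r\in P$, and then put $p^{-1}q=r$.

A *representation* of $P$ is a unital homomorphism $T$ into the contractions on a Hilbert space $H$. An *isometric dilation* of $T$ is a representation $V$ by isometries on a larger space such that each $V_p$ compresses to $T_p$.

### Previous results

Let $S=\bigoplus S_i$, where each $S_i$ is the positive cone of a subgroup of $\mathbb R$. Fuller proved the following.

* If different summands doubly commute in a representation of $S$, then it has an isometric dilation with the same property. The dilation is compatible with C\*-dynamical systems [F, Theorems 2.5 and 3.5].
* If there are finitely many summands, all countable, and $S$ acts on a unital operator algebra $A$ by completely isometric automorphisms, then the isometric Nica-covariant semicrossed product has C\*-envelope $C^*_{\rm env}(A)\rtimes G$. Here $G$ is the group generated by $S$ [F, Theorem 3.15]. The case $S=\mathbb N$ is in [KK].

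Davidson, Fuller and Kakariadis extended the second result to the isometric semicrossed product over any commutative monoid [DFK, Theorem 3.3.1]. For C\*-algebras they also treated the contractive semicrossed product by automorphic actions of $\mathbb N^2$, and the Nica-covariant one by injective actions of lattice-ordered cones. They asked whether isometric covariant pairs of injective C\*-systems over $\mathbb N^2$ always dilate to unitary pairs [DFK, Introduction].

The later envelope theorems [DoK, H, Se] allow non-injective actions, but concern C\*-algebra coefficients and Nica-covariant or Fock representations. Single endomorphisms that lift to the C\*-envelope are studied in [DK].

On the dilation side, Li extended Fuller's theorem to Nica-covariant representations of lattice-ordered semigroups [L1]. Criteria for an individual representation to dilate are given in [L2, BD, LS, C].

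*Every* representation is known to dilate for totally ordered abelian cones [M] and for $\mathbb N^2$ [An]. The same is true of continuous representations of $\mathbb R_+^2$ [Sl, Pt]. It is false for $\mathbb N^3$ [P], and Opěla settled the question for right-angled Artin monoids [O]. The analogous problem for finite posets, that is, for digraph algebras, was solved by Davidson [D]. His interpolating digraphs are the model for the next definition. We do not use his theorem, since we need dilations that are also translation invariant and covariant.

### New results

A preordered set has *interpolation* if, whenever $a_0,a_1\le b_0,b_1$, there is $c$ with $a_0,a_1\le c\le b_0,b_1$. By induction, the same then holds for any two nonempty finite sets.

A *crown* consists of elements $a_i,b_i$ ($i\in\mathbb Z/n$, $n\ge3$) such that
$$a_i\le b_j\iff i\in\{j,j+1\}.$$
We call the set **crown-free** if it has interpolation and contains no crown.

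A monoid $P$ is *right amenable* if $\ell^\infty(P)$ has a mean invariant under right translations. All commutative monoids are right amenable. It is *graded* if there is a homomorphism $\ell:P\to\mathbb N$ with $\ell^{-1}(0)=\{e\}$. Its *atoms* are the minimal elements of $P\setminus\{e\}$.

**Theorem A.** *Let $P$ be right amenable or graded. Every representation of $P$ has an isometric dilation if and only if $P$ is crown-free. In the graded case it suffices to have interpolation and no crown whose $a_i$ are atoms.*

Now let $P=\bigoplus_{i\in I}P_i$, where no $P_i$ is a group if $|I|>1$. Let $\Gamma$ be a graph on $I$. A *$\Gamma$-representation* is a representation $T$ with $T_p^*T_q=T_qT_p^*$ whenever $p\in P_i$, $q\in P_j$, and $i,j$ are distinct and **not** adjacent. Thus the edges record where Nica covariance is omitted.

The *blocks* are the monoids $P_C=\bigoplus_{i\in C}P_i$, where $C$ is a connected component of $\Gamma$.

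**Theorem B.** *Suppose each block is right amenable or graded. The following are equivalent.*

1. *Every $\Gamma$-representation has an isometric dilation.*
2. *Every block is crown-free.*
3. *Every $\Gamma$-representation $T$ has an isometric dilation $V$ which is a $\Gamma$-representation and has the following property. Let $B$ be a unital C\*-algebra with unital \*-endomorphisms satisfying $\alpha_e=\mathrm{id}$ and $\alpha_{pq}=\alpha_q\alpha_p$. Let $\sigma$ be a unital \*-representation with $\sigma(b)T_p=T_p\sigma(\alpha_pb)$. Then there is a \*-representation $\pi$ with $\pi(b)|_H=\sigma(b)$ and $\pi(b)V_p=V_p\pi(\alpha_pb)$.*

For Fuller's semigroups, condition (2) says that $\Gamma$ is a matching. His existence theorem is the case with no edges.

Next let $P$ be commutative, with group of fractions $G$. Let $\alpha$ be an action of $P$ on a nonzero unital operator algebra $A$ by unital completely isometric **endomorphisms**.

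Let $A_\infty\supseteq A$ be the direct limit. The action extends to an action of $G$ by completely isometric automorphisms of $A_\infty$, and $\bigcup_p\alpha_p^{-1}(A)$ is dense in $A_\infty$. Put
$$\mathfrak C=C^*_{\rm env}(A_\infty)\rtimes G,\qquad u_g^*bu_g=\alpha_g(b).$$

A *$\Gamma$-pair* consists of a unital completely contractive representation $\sigma$ of $A$ and a $\Gamma$-representation $T$ such that
$$\sigma(a)T_p=T_p\sigma(\alpha_pa),\tag{R1}$$
$$\sigma(a)^*T_p=T_p\sigma(\alpha_pa)^*.\tag{R2}$$
Relation (R2) follows from (R1) if $A$ is a C\*-algebra or if $T$ is unitary.

Let $A\times_\Gamma P$ be the completion of the polynomials $f=\sum v_pa_p$ in the matrix norms $\sup\|\sum T_p\sigma(a_p)\|$, the supremum being over all $\Gamma$-pairs. Define $A\times^{\rm is}_\Gamma P$ in the same way, using only isometric $\Gamma$-pairs. We say that such an algebra *has envelope $\mathfrak C$* if $v_pa\mapsto u_pa$ is completely isometric and identifies $\mathfrak C$ with its C\*-envelope.

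Consider the following condition.

**(T)** For any $p,q$ in one block there is $s$ in that block such that $\alpha_s$ is onto and either $p\le qs$ or $q\le ps$.

A block satisfies this if it is totally ordered, or if it acts by automorphisms.

**Theorem C.**

(a) *The canonical map $A\times_\Gamma P\to A\times_\Gamma^{\rm is}P$ is completely isometric if and only if every block is crown-free.*

(b) *If (T) holds, then $A\times^{\rm is}_\Gamma P$ has envelope $\mathfrak C$. Hence, under (T), $A\times_\Gamma P$ has envelope $\mathfrak C$ if and only if every block is crown-free.*

(c) *If $\alpha$ acts by automorphisms, then $A\times_\Gamma^{\rm is}P$ is independent of $\Gamma$ and is unchanged when (R2) is omitted.*

(d) *Let $P$ be the positive cone of any lattice-ordered abelian group. The algebra defined by the isometric pairs satisfying (R1), (R2) and $V_pV_p^*V_qV_q^*=V_{p\vee q}V_{p\vee q}^*$ has envelope $\mathfrak C$.*

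Parts (b) and (c) contain [F, Theorem 3.15] and the unital case of [DFK, Theorem 3.3.1]. Part (d) extends the injective Nica-covariant theorem of [DFK] to nonself-adjoint $A$. The endomorphisms are not required to lift to $C^*_{\rm env}(A)$.

The hypotheses of (b) are sharp.

**Theorem D.** *Take $|I|=1$ and $P$ commutative.*

(a) *Let $Q\subseteq P$ be a submonoid containing all divisors of its elements. Suppose $x,y\in P$ satisfy neither $x\le ys$ nor $y\le xs$ for any $s\in Q$. Then there is an injective action on a commutative unital C\*-algebra, with $\alpha_s$ onto exactly when $s\in Q$, and an isometric pair that has no dilation to a unitary pair. For this action, $A\times^{\rm is}_\Gamma P$ does not have envelope $\mathfrak C$.*

(b) *For endomorphisms, Theorem C(b) becomes false if (R2) is omitted, even when $P=\mathbb N$.*

Taking $P=\mathbb N^2$ and $Q$ trivial in (a) answers the question of [DFK] negatively.

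We leave open whether crown-freeness suffices in Theorem A for monoids that are neither right amenable nor graded. We prove its necessity for all cancellative monoids.

## 2. Two obstructions

A *realization* of $T$ is a family of isometries $W_x:H\to L$ ($x\in P$) with $W_x^*W_{xr}=T_r$. An isometric dilation gives a realization, namely $W_x=V_x|_H$.

A *diagram* on a preordered set consists of Hilbert spaces $H_x$ and contractions $t(x,y):H_y\to H_x$ for $x\le y$, with $t(x,x)=1$ and $t(x,y)t(y,z)=t(x,z)$. A diagram on $P$ defines a representation on $\bigoplus_xH_x$ by
$$(T_rf)(x)=t(x,xr)f(xr).$$
Each $T_r$ is contractive by right cancellation.

A realization of this representation gives isometries $w_x=W_x|_{H_x}$ with $w_x^*w_y=t(x,y)$. In particular,
$$\|t(x,y)h\|=\|h\|\ \Longrightarrow\ w_yh=w_xt(x,y)h.\tag{2.1}$$
This is the mechanism of Parrott's example [P].

**Lemma 2.1.** *If $P$ is not crown-free, some representation of $P$ has no realization.*

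*Proof.* Take a crown or, with $n=2$, four elements violating interpolation. In both cases $a_i\le b_j$ exactly when $i\in\{j,j+1\}$. These pairs $(i,j)$ are the edges of a cycle of length $2n$. Put $\varepsilon(0,0)=-1$, and $\varepsilon=1$ on the other edges.

Set $x^-=\{i:a_i\le x\}$ and $x^+=\{j:x\le b_j\}$. Let $Z$ be the set of $x$ for which both are nonempty. It is order convex.

For $x\in Z$, one of $x^-,x^+$ is a singleton. When $n=2$ this holds because $x$ is not an interpolant. When $n\ge3$ it holds because two different $b_j$ have at most one $a_i$ below both. Hence there are sign functions $\lambda_x$ on $x^-$ and $\mu_x$ on $x^+$ with
$$\lambda_x(i)\mu_x(j)=\varepsilon(i,j).$$

For $x\le y$ in $Z$, $i\in x^-$ and $j\in y^+$, put
$$t(x,y)=\lambda_x(i)\lambda_y(i)=\mu_x(j)\mu_y(j).$$
The two signs agree because their product is $\varepsilon(i,j)^2$. So $t(x,y)$ depends on neither $i$ nor $j$, and $t$ is multiplicative. Taking $H_x=\mathbb C$ on $Z$ and $H_x=0$ elsewhere gives a diagram, since $Z$ is convex.

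We have $t(a_i,b_j)=\lambda_{a_i}(i)\,\varepsilon(i,j)\,\mu_{b_j}(j)$, so the product of these signs around the cycle is $-1$. In a realization, (2.1) gives $w_{b_j}=t(a_i,b_j)w_{a_i}$ on every edge. Thus $w_{a_0}=-w_{a_0}$, which is impossible. ∎

**Lemma 2.2.** *Suppose none of $P_1,P_2,P_3$ is a group. Then $P_1\oplus P_2\oplus P_3$ has a representation with no realization in which $P_1$ and $P_2$ doubly commute.*

*Proof.* Let $e_0,e_1,e_2,f_1,f_2$ be orthonormal vectors. On the cube $\{0,1\}^3$ put
$$H_{ij1}=\operatorname{span}\{e_0,(1-i)e_1,(1-j)e_2\},\qquad H_{ij0}=\operatorname{span}\{jf_1,if_2\}.$$
Call the last coordinate the level. Define $Me_0=(f_1+f_2)/\sqrt2$ and $Me_l=f_l/\sqrt2$ for $l=1,2$.

For $x\le y$, let $t(x,y)$ be the inclusion if both points have level 1, and the orthogonal projection if both have level 0. Otherwise let it be $M$ followed by the projection onto $H_x$. These maps compose correctly. The map $t(000,001)$ is zero, and the other three maps $t(ij0,ij1)$ have norm one. Every map between levels factors through one of these four, so we have a diagram.

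Pull it back along the order-preserving map $\chi:P_1\oplus P_2\oplus P_3\to\{0,1\}^3$ that sends units to $0$ and nonunits to $1$ in each coordinate. Let $T$ be the associated representation.

For each of the five basis vectors, the set of $x$ such that $H_{\chi(x)}$ contains it is a product $D_1\times D_2\times D_3$. So the space of $T$ is a sum of five spaces $\ell^2(D_1)\otimes\ell^2(D_2)\otimes\ell^2(D_3)$. Each reduces $T(P_1)$ and $T(P_2)$, which act on the first and second factor respectively. Hence they doubly commute.

Choosing one nonunit in each $P_i$ gives an order-preserving section of $\chi$. A realization would therefore give isometries $w_x$ on the cube satisfying (2.1). With $h_l=(e_0+e_l)/\sqrt2$ we get
$$w_{001}h_1=w_{011}h_1=w_{010}f_1=w_{110}f_1,$$
$$w_{001}h_2=w_{101}h_2=w_{100}f_2=w_{110}f_2.$$
Thus $\tfrac12=\langle h_1,h_2\rangle=\langle f_1,f_2\rangle=0$, a contradiction. ∎

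**Corollary 2.3.** *If some block is not crown-free, some $\Gamma$-representation has no realization.*

*Proof.* If its component has at most two vertices, $\Gamma$ imposes no relation inside the block, and Lemma 2.1 applies. Otherwise some vertex of the component has two distinct neighbours. Apply Lemma 2.2 to these three summands, with that vertex as the third. In both cases let all remaining summands act as the identity. ∎

## 3. Invariant positive kernels

A kernel $K:X\times X\to B(H)$ is *positive* if all its finite principal submatrices are positive. Equivalently, $K(x,y)=\xi_x^*\xi_y$ for some operators $\xi_x:H\to L$. We always take their ranges to span a dense subspace of $L$.

A family $(u_x)$ of unitaries on $H$ *preserves* $K$ if $u_xK(x,y)=K(x,y)u_y$ wherever $K$ is defined.

We use one standard result on totally balanced matrices.

**Fact** ([AF, HKS]). *Suppose a finite 0–1 matrix has no submatrix which, up to permutations, is the incidence matrix of a cycle of length at least three. Then its rows and columns can be ordered so that it has no submatrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$.*

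The next lemma is the usual chordal completion argument, keeping track of symmetries.

**Lemma 3.1.** *Let $\mathcal S$ be a family of sets with union $X$. Assume there are no $S_i\in\mathcal S$ and $x_j\in X$ ($i,j\in\mathbb Z/n$, $n\ge3$) with $x_j\in S_i\iff i\in\{j,j+1\}$. Let $D:\bigcup_{S\in\mathcal S}S\times S\to B(H)$ be positive on each $S$, with $D(x,x)\le1$. Then $D$ extends to a positive kernel on $X$ that is preserved by every family preserving $D$.*

*Proof.* First let $\mathcal S=\{Y,Z\}$. Factor $D$ on $Y$ through $\xi_y:H\to L_Y$, and on $Z$ through $\eta_z:H\to L_Z$. Let $W:L_Z\to L_Y$ be the partial isometry with $W\eta_w=\xi_w$ for $w\in Y\cap Z$, and with initial space $\bigvee_{w\in Y\cap Z}\eta_wH$.

Glue $L_Y$ and $L_Z$ along $W$, keeping the two complements orthogonal. This gives a positive extension with
$$D(y,z)=\xi_y^*W\eta_z.$$
A family $u$ preserving the original data induces unitaries by $\hat u_Y\xi_y=\xi_yu_y$ and $\hat u_Z\eta_z=\eta_zu_z$. They map the glued subspaces onto themselves and agree there. Hence $\hat u_YW=W\hat u_Z$, and $u$ preserves the extension.

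Next let $\mathcal S$ be finite. Apply the Fact to the incidence matrix whose rows are the sets and whose columns are the points, identifying equal columns. Let $S_1,\dots,S_m$ be the resulting order of the rows.

If $S_i\cap\bigcup_{k>i}S_k$ is nonempty, let $x$ be its first column and choose $j>i$ with $x\in S_j$. The forbidden submatrix shows that every later column of $S_i$ also lies in $S_j$. Therefore
$$S_i\cap\bigcup_{k>i}S_k\subseteq S_j.$$
So we can start with $S_m$ and adjoin $S_{m-1},\dots,S_1$ by the two-set case. At every step the two kernels agree on the overlap.

In general, perform this construction for each finite subfamily and extend by zero. All entries are contractions. A pointwise weak operator cluster point has the required properties. ∎

Let $\mathcal C$ be a small left cancellative category, with objects identified with identity arrows. Write $s(x)$ for the source of $x$. Write $v\mathcal C$ for the set of arrows with target $v$, preordered by $x\le xr$. Its *atoms* are the minimal elements of $v\mathcal C\setminus\{v\}$.

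Let $T:\mathcal C\to B(H)$ be multiplicative and contractive, with $T_v=1$ for every object $v$. A *symmetry at $v$* is a family of unitaries $(u_x)_{x\in v\mathcal C}$ with
$$u_xT_r=T_ru_{xr}.$$
For a monoid we simply speak of a symmetry of $T$.

**Proposition 3.2.** *Suppose there is a function $\rho$ from objects to $\mathbb N$ with $\rho(s(x))<\rho(v)$ for all $x\in v\mathcal C\setminus\{v\}$. Suppose each $v\mathcal C$ has interpolation and no crown whose $a_i$ are atoms. Then there are positive kernels $K_v$ on $v\mathcal C$ such that:*

(i) $K_v(v,x)=T_x$;

(ii) $K_v(rx,ry)=K_{s(r)}(x,y)$ *for $r\in v\mathcal C$ and $x,y\in s(r)\mathcal C$;*

(iii) *every symmetry at $v$ preserves $K_v$.*

*Proof.* We use induction on $\rho(v)$. If $v\mathcal C=\{v\}$, put $K_v=1$.

Otherwise, whenever $x,y\ge r$ for some $r\in v\mathcal C\setminus\{v\}$, define
$$K(x,y)=K_{s(r)}(r^{-1}x,r^{-1}y).$$
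This does not depend on $r$. Indeed, if $r'$ is another choice, interpolation gives $c$ with $r,r'\le c\le x,y$. By (ii) at $s(r)$ and $s(r')$, both values equal $K_{s(c)}(c^{-1}x,c^{-1}y)$.

On these pairs put $D(x,y)=K(x,y)-T_x^*T_y$. For an atom $a$,
$$D(ax,ay)=\big(K_{s(a)}(x,y)-T_x^*T_y\big)+T_x^*(1-T_a^*T_a)T_y.$$
The second term is a positive kernel. So is the first: if $K_{s(a)}(x,y)=\xi_x^*\xi_y$, then by (i) it equals $\xi_x^*(1-\xi_{s(a)}\xi_{s(a)}^*)\xi_y$, and $\xi_{s(a)}$ is an isometry. Thus $D$ is positive on each $a\mathcal C$, and $D(x,x)=1-T_x^*T_x\le1$.

The hypothesis on $\rho$ excludes infinite descending chains, so the sets $a\mathcal C$ cover $v\mathcal C\setminus\{v\}$. They satisfy the hypothesis of Lemma 3.1. Let $\widetilde D$ be the resulting extension, with zero row and column at $v$. Define
$$K_v(x,y)=\widetilde D(x,y)+T_x^*T_y.$$
This kernel is positive and satisfies (i). It satisfies (ii) because every $r\ne v$ lies above an atom.

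Let $u$ be a symmetry at $v$. Since $u_vT_x=T_xu_x$, it preserves the kernel $T_x^*T_y$. Also $(u_{ax})_x$ is a symmetry at $s(a)$, so by induction $u$ preserves $K$ on $a\mathcal C$. Hence $u$ preserves $D$, $\widetilde D$ and $K_v$. ∎

**Proposition 3.3.** *Suppose that either $P$ is graded, has interpolation and has no crown whose $a_i$ are atoms, or $P$ is right amenable and crown-free. For every representation $T$ there is a positive kernel $K$ on $P$, preserved by all symmetries of $T$, with*
$$K(e,p)=T_p,\qquad K(rp,rq)=K(p,q).\tag{3.1}$$

*Proof. The graded case.* Let $\mathcal C$ have objects $n\in\mathbb N$ and arrows $(n,p)$ with $\ell(p)\le n$. The arrow $(n,p)$ has target $n$ and source $n-\ell(p)$, and composition is multiplication in $P$.

Then $n\mathcal C$ is the lower set $\{p:\ell(p)\le n\}$ of $P$. So Proposition 3.2 applies with $\rho(n)=n$ and $T_{(n,p)}=T_p$. It gives kernels with
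$$K_n(rp,rq)=K_{n-\ell(r)}(p,q).$$
Let $K(p,q)$ be the weak operator limit of $K_n(p,q)$ along a fixed Banach limit. Shift invariance gives (3.1). Positivity and preservation by symmetries pass to the limit.

*The amenable case.* Write $T[x,y]=T_{x^{-1}y}$ for $x\le y$. Fix a finite set $F\subseteq P$ containing $e$. Let $\Lambda$ be the finite set of all nonempty sets $F\cap zP$ ($z\in P$), ordered by reverse inclusion. Its least element is $F$.

For each $S\in\Lambda$ choose $z_S$ with $S=F\cap z_SP$, taking $z_S\in F$ when possible. In order of decreasing cardinality of $S$, use interpolation to choose $\phi(S)\in P$ with
$$z_S\le\phi(S),\qquad \phi(S')\le\phi(S)\ \ (S'\supsetneq S),\qquad \phi(S)\le x\ \ (x\in S).$$
Then $F\cap\phi(S)P=S$, so $\phi$ is an order embedding. Hence $\Lambda$ contains no crown. It also has interpolation: if $c$ interpolates the images of four elements, then $F\cap cP$ interpolates those elements.

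Regard $\Lambda$ as a category, with one arrow of target $S$ and source $S'$ when $S\supseteq S'$. Apply Proposition 3.2 with $\rho(S)=|S|$ and the operators $T[\phi(S),\phi(S')]$. The kernel at the least element is a positive kernel $K_\Lambda$ on $\Lambda$. It equals $T[\phi(S),\phi(S')]$ when $S\supseteq S'$. Its restriction to the elements above any $S$ is preserved by the symmetries at $S$.

For $x\in F$ put $S_x=F\cap xP$ and $\bar x=\phi(S_x)$. Our choice of $z_{S_x}$ gives $x\le\bar x\le x$. Thus $T[x,\bar x]$ and $T[\bar x,x]$ are mutually inverse contractions, hence unitaries. Therefore
$$K^F(x,y)=T[x,\bar x]\,K_\Lambda(S_x,S_y)\,T[\bar y,y]$$
is positive on $F$, and it equals $T[x,y]$ when $x\le y$.

If $u$ is a symmetry of $T$ and $r\in F$, then $S\mapsto u_{r^{-1}\phi(S)}$ is a symmetry at $S_r$. Consequently, when $r,rp,rq\in F$,
$$u_pK^F(rp,rq)=K^F(rp,rq)u_q.\tag{3.2}$$

Let $K'$ be a pointwise weak operator cluster point of the $K^F$ as $F$ increases. It is positive, satisfies $K'(r,rp)=T_p$, and satisfies (3.2) for all $r,p,q$. Define $K(p,q)$ by applying a right invariant mean, in the weak operator sense, to $r\mapsto K'(rp,rq)$. This kernel has all the required properties. ∎

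## 4. Proofs of Theorems A and B

Suppose $K(p,q)=\xi_p^*\xi_q$ satisfies (3.1). Identify $H$ with $\xi_eH$. Then $V_r\xi_p=\xi_{rp}$ defines an isometric dilation of $T$, and
$$\langle V_qh,V_pk\rangle=\langle K(p,q)h,k\rangle.$$
Theorem A therefore follows from Proposition 3.3 and Lemma 2.1.

In Theorem B, (3)⇒(1) is trivial and (1)⇒(2) is Corollary 2.3. Assume (2), and let $T$ be a $\Gamma$-representation.

**Construction.** Let $K_C$ be the kernel given by Proposition 3.3 for $T|_{P_C}$. Let $M_C$ be the von Neumann algebra generated by $T(P_C)$. Each unitary in $M_C'$ is a constant symmetry, so $K_C$ takes values in $M_C$. The algebras $M_C$ commute with each other.

The entrywise product of positive matrices over commuting C\*-algebras is positive [F, Theorem 2.3]. Hence
$$K(p,q)=\prod_CK_C(p_C,q_C)$$
is a positive kernel satisfying (3.1). All but finitely many factors equal $1$. Let $V$ be the associated dilation.

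**Double commutation.** Every component has at most two vertices, because nonunits from three different summands and their pairwise products form a crown. So it suffices to show that different blocks doubly commute.

Write $P=P_C\oplus P^\circ$ and $K=K_CK^\circ$. Let $L_C=\bigvee_{p\in P_C}V_pH$, and put $R_s=V_s|_{L_C}$ for $s\in P_C$.

For a unitary $m\in M_C'$, the formula $\hat mV_ph=V_pmh$ defines a unitary on $L_C$. It commutes with $R_s$, and hence with $R_s^*$. By linearity, the same formula defines a bounded operator commuting with $R_s^*$ for every $m\in M_C'$.

For $q,q'\in P^\circ$ put $m=K^\circ(q',q)$. Checking on spanning vectors gives
$$\langle V_q\zeta,V_{q'}\eta\rangle=\langle\hat m\zeta,\eta\rangle\qquad(\zeta,\eta\in L_C).$$
It follows that
$$\langle V_s^*V_q\zeta,V_{q'}\eta\rangle=\langle\hat m\zeta,R_s\eta\rangle=\langle V_qR_s^*\zeta,V_{q'}\eta\rangle.$$
Thus $V_s^*V_q\zeta=V_qR_s^*\zeta$. Applying this to $q$ and $tq$ gives $V_s^*V_t=V_tV_s^*$ for all $t\in P^\circ$.

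**Covariance.** For a unitary $b\in B$, the family $u_p=\sigma(\alpha_pb)$ is a symmetry of $T$ on every block. Moving through the factors of $K$ one at a time gives
$$\sigma(\alpha_pb)K(p,q)=K(p,q)\sigma(\alpha_qb).$$
Hence $\pi(b)V_ph=V_p\sigma(\alpha_pb)h$ defines a unitary. By linearity the same formula defines a \*-representation of $B$. Both identities in (3) are immediate from the formula. ∎

**Corollary 4.1.**

1. *If the $P_i$ are nontrivial totally ordered commutative monoids, all $\Gamma$-representations dilate if and only if no two edges of $\Gamma$ meet.*
2. *All representations of the positive cone of a lattice-ordered abelian group dilate if and only if it has no three pairwise disjoint elements different from $e$.*
3. *Among finitely generated commutative monoids without nontrivial units, all representations dilate exactly for $\{e\}$, $\mathbb N$ and $\mathbb N^2$.*
4. *All representations of the Artin monoid with Coxeter matrix $(m_{st})$ dilate if and only if the graph joining distinct $s,t$ when $m_{st}<\infty$ is a forest.*

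For example, contractions satisfying $XYX=YXY$ always dilate jointly to isometries satisfying the same relation. The right-angled case of (4) corresponds to Opěla's theorem.

*Proof.* (1) It remains to see that a product of two chains is crown-free. It is a lattice, so it has interpolation.

The $a_i$ of a crown are pairwise incomparable. List them by increasing first coordinate; their second coordinates then decrease. An upper bound for two of them bounds every element between them in the list. So $a_j$ and $a_{j+1}$ must be consecutive for every $j$. This is impossible, since the first element of the list has two distinct neighbours in the crown.

(2) Three such elements and their pairwise joins form a crown, by distributivity.

Conversely, a crown generates a finite distributive lattice. By Birkhoff's theorem this is the lattice of lower sets of a finite poset. If that poset had width at most two, Dilworth's theorem would embed the lattice in a product of two chains, contrary to the proof of (1). So the poset has a three-element antichain.

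Let $d$ be the lower set of elements strictly below some member of the antichain. Adjoining each member in turn gives $c_1,c_2,c_3>d$ with $c_i\wedge c_j=d$ for $i\ne j$. The elements $d^{-1}c_i$ are pairwise disjoint.

(3) Such a monoid is generated by its atoms. Assume interpolation, and let $a$ be an atom with $a\le pq$. Interpolate between $a,p$ and $pa,pq$. The interpolant has the form $pd$ with $d\le a$ and $d\le q$. If $d=e$ then $a\le p$, and if $d=a$ then $a\le q$.

So atoms are prime, and $P\cong\mathbb N^k$. This is crown-free exactly when $k\le2$.

(4) Artin monoids are graded by word length. By [BS], they are cancellative, any two elements with a common upper bound have a least one, and generators $s,t$ have a common upper bound exactly when $m_{st}<\infty$. Thus interpolation holds, and a crown whose $a_i$ are atoms gives a cycle in the graph.

Conversely, given a cycle $(s_j)$, put $a_j=s_j$. Let $b_j$ be the alternating word in $s_j,s_{j+1}$ of length $m_{s_js_{j+1}}$. The defining relations preserve the set of letters in a word, so this is a crown. ∎

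## 5. Proof of Theorem C

A faithful representation of $\mathfrak C$ gives a unitary $\Gamma$-pair $(\pi,U)$. In particular, $v_pa\mapsto u_pa$ is completely contractive for each algebra under consideration.

### Part (a)

Suppose the blocks are crown-free, and let $(\sigma,T)$ be a $\Gamma$-pair. Both $\sigma$ and $\alpha$ extend to the maximal C\*-cover $C^*_{\max}(A)$. By (R1) and (R2), covariance holds on $A\cup A^*$, hence on all of $C^*_{\max}(A)$. Theorem B(3) now dilates $(\sigma,T)$ to an isometric $\Gamma$-pair. So the two families of matrix norms agree.

Conversely, suppose the norms agree, and let $T$ be a $\Gamma$-representation. The $\Gamma$-pair $(\pi\otimes1,U\otimes T)$ defines a unital complete contraction on $A\times_\Gamma^{\rm is}P$. This algebra has a C\*-cover in which all the $v_p$ are isometries. The theorems of Arveson and Stinespring therefore give an isometric dilation $V$ of $U\otimes T$.

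For a unit vector $\zeta$ in the space of $U$, the maps
$$W_xh=V_x(U_x^*\zeta\otimes h)$$
form a realization of $T$. By Corollary 2.3, every block is crown-free.

### Part (b)

Let $Q=\{s\in P:\alpha_s\text{ is onto}\}$. This submonoid contains all divisors of its elements, so $Q=\bigoplus_C(Q\cap P_C)$.

Put $P'=PQ^{-1}\subseteq G$, and write $g\preceq h$ if $g^{-1}h\in P'$. We have $\alpha_g(A)\subseteq A$ for $g\in P'$. By (T), the preorder $\preceq$ is total on each block. So any $g,h\in P'$ have a least upper bound $g\vee h$, obtained by taking a maximum in each block.

Let $(\sigma,V)$ be an isometric $\Gamma$-pair on $H$.

**Step 1: extension to $P'$.** The usual inductive limit gives a unitary representation $U$ of $G$, on a space containing $H$, with $U_p|_H=V_p$. Let $H'$ be the closure of the directed union $\bigcup_{s\in Q}U_s^*H$. Define
$$V'_g=U_g|_{H'}\quad(g\in P'),\qquad \sigma'(a)U_s^*h=U_s^*\sigma(\alpha_s^{-1}a)h.$$

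Since $U_s^*h=U_{st}^*V_th$, relation (R1) shows that $\sigma'$ is well defined. It is a unital completely contractive representation extending $\sigma$. In the same way, (R2) shows that
$$\sigma'(a)^*U_s^*h=U_s^*\sigma(\alpha_s^{-1}a)^*h.$$
These formulas give (R1) and (R2) for $(\sigma',V')$ on $P$. They then hold on $P'$, because $V_s'$ is unitary for $s\in Q$.

Let $\Pi_g$ and $E_g$ be the projections onto $U_gH$ and $U_gH'$. Then $E_g$ is the strong limit of the increasing net $(\Pi_{gs^{-1}})_{s\in Q}$, and $E_{gs}=E_g$ for $s\in Q$.

If $p,q\in P$ are supported on disjoint sets of blocks, double commutation gives $\Pi_p\Pi_q=\Pi_{pq}$. Conjugating by $U_s^*$ and taking the limit gives $E_pE_q=E_{pq}$. So, for $g\in P'$, the projection $E_g$ is the product of the commuting projections $E_{g_C}$. Within one block these projections form a decreasing chain. Hence
$$E_gE_h=E_{g\vee h}\qquad(g,h\in P').\tag{5.1}$$

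The original pair is a restriction of the new one. We now write $(\sigma,V)$ for the new pair, so that $E_g=V_gV_g^*$.

**Step 2: the norm estimate.** For $g\in P'$ put $\theta_g(a)=V_g\sigma(a)V_g^*$. By (R1) and (R2),
$$\theta_g(a)E_k=\theta_k(\alpha_k\alpha_g^{-1}a)=E_k\theta_g(a)\qquad(g\preceq k).\tag{5.2}$$
Together with (5.1), this shows that every $E_h$ commutes with every $\theta_g(a)$.

Let $f=\sum v_pa_p$, with $a_g=0$ outside a finite subset of $P$. The coefficients may be matrices over $A$; we suppress amplifications. For a nonempty finite set $F\subseteq P$, consider
$$X_F=\big[\theta_g(a_{h^{-1}g})\big]_{h,g\in F},\qquad Y_F=\big[\alpha_g^{-1}(a_{h^{-1}g})\big]_{h,g\in F}.$$

Let $R$ be a minimal projection of the finite-dimensional unital algebra generated by $\{E_g:g\in F\}$. It commutes with the entries of $X_F$. Put $F_R=\{g\in F:R\le E_g\}$. The columns of $RX_F$ outside $F_R$ vanish.

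If $F_R\ne\emptyset$, put $k=\bigvee F_R$. Then $R\le E_k$ by (5.1). By (5.2), the remaining columns of $RX_F$ are obtained from the corresponding columns of $Y_F$ by applying the complete contraction
$$\alpha_k^{-1}(A)\ni b\longmapsto R\,\theta_k(\alpha_kb).$$
The projections $R$ sum to $1$, so $\|X_F\|\le\|Y_F\|$.

Represent $C^*_{\rm env}(A_\infty)$ faithfully on $H_0$. Represent $\mathfrak C$ on $\ell^2(G,H_0)$ by
$$b(\delta_g\otimes\eta)=\delta_g\otimes\alpha_g^{-1}(b)\eta,\qquad u_p(\delta_g\otimes\eta)=\delta_{gp^{-1}}\otimes\eta.$$
The compression of $\sum u_pa_p$ to $\ell^2(F,H_0)$ is $Y_F$. Thus $\|X_F\|\le\|\sum u_pa_p\|_{\mathfrak C}$.

Finally, $J\eta=|F|^{-1/2}(V_g\eta)_{g\in F}$ is an isometry, and
$$J^*X_FJ=\sum_p\frac{|\{h\in F:hp\in F\}|}{|F|}\,V_p\sigma(a_p).$$
Let $F$ run through a Følner net of $G$, with each set translated into $P$. We obtain
$$\Big\|\sum V_p\sigma(a_p)\Big\|\le\Big\|\sum u_pa_p\Big\|_{\mathfrak C}.$$
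Hence $A\times^{\rm is}_\Gamma P$ embeds completely isometrically in $\mathfrak C$.

**Step 3: the Shilov ideal.** This step follows [KK, F]. The image generates $\mathfrak C$, because $u_pAu_p^*=\alpha_p^{-1}(A)$. Let $\mathcal J\subseteq\mathfrak C$ be its Shilov ideal.

The quotient map by $\mathcal J$ is completely isometric on $A$. It is therefore completely isometric on each $u_pAu_p^*$, and so on $A_\infty$. Thus $\mathcal J\cap C^*_{\rm env}(A_\infty)$ is a boundary ideal for $A_\infty$, and must be zero.

The dual action of $\widehat G$ maps the semicrossed product onto itself, so it preserves $\mathcal J$. Averaging a nonzero positive element of $\mathcal J$ would give a nonzero element of $\mathcal J\cap C^*_{\rm env}(A_\infty)$. Hence $\mathcal J=0$.

This proves the first assertion of (b). The second follows from (a).

### Parts (c) and (d)

In (c) we have $Q=P$. The definition of $(\sigma',V')$ in Step 1, and the verification of (R1) for it, use only (R1). The resulting pair is unitary, so it is a $\Gamma$-pair for every $\Gamma$. All the norms in question therefore equal the supremum over unitary pairs.

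In (d), relation (5.1) holds by hypothesis with $P'=P$. Steps 2 and 3 apply without change. ∎

## 6. Proof of Theorem D

**(a)** Put $P'=PQ^{-1}$ and define $\preceq$ as above. Then $x$ and $y$ are $\preceq$-incomparable.

Let $A=C(\{\pm1\}^{P'})$. This is the universal C\*-algebra of commuting self-adjoint unitaries $w_k$ ($k\in P'$). Define $\alpha_p(w_k)=w_{pk}$. Each $\alpha_p$ is injective. It is onto exactly when $p$ is invertible in $P'$, that is, when $p\in Q$.

Let $D=\{g\in G:g\preceq x\text{ or }g\preceq y\}$. Choose anticommuting self-adjoint unitaries $z_x,z_y\in M_2$, and put $z_g=1$ for all other $g\in G$. On $H=\ell^2(D,\mathbb C^2)$ define
$$V_p(\delta_g\otimes\eta)=\delta_{gp^{-1}}\otimes\eta,\qquad \sigma(w_k)(\delta_g\otimes\eta)=\delta_g\otimes z_{gk^{-1}}\eta.$$
No $g\in D$ lies above both $x$ and $y$. Hence the operators $\sigma(w_k)$ commute, and $\sigma$ is a \*-representation. The $V_p$ are isometries, and $\sigma(w_k)V_p=V_p\sigma(w_{pk})$.

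Suppose a unitary pair $(\pi,U)$ compresses to $(\sigma,V)$. Since $V_p$ and $\sigma(w_e)$ are isometries, they are restrictions of $U_p$ and $\pi(w_e)$. Therefore
$$U_x\pi(w_e)U_x^*(\delta_e\otimes\eta)=\delta_e\otimes z_x\eta,\qquad U_y\pi(w_e)U_y^*(\delta_e\otimes\eta)=\delta_e\otimes z_y\eta.$$
But these two operators equal $U_{xy}\pi(w_y)U_{xy}^*$ and $U_{xy}\pi(w_x)U_{xy}^*$, which commute. This contradicts the choice of $z_x,z_y$.

If the canonical map into $\mathfrak C$ were completely isometric, the theorems of Arveson and Stinespring would produce such a unitary pair. So it is not.

**(b)** Let $N=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, and let
$$A=\{(\lambda1+c_nN)_{n\ge0}:\lambda\in\mathbb C,\ c_n\to0\}\subseteq\ell^\infty(\mathbb N,M_2).$$
The map $\alpha(b_0,b_1,\dots)=(\lambda1,b_0,b_1,\dots)$, where $\lambda1=\lim b_n$, is a unital completely isometric endomorphism.

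Let $V$ be the unilateral shift on $\ell^2(\mathbb N)$, and put
$$\sigma(a)=\lambda1+c_0V(1-VV^*).$$
Since $\sigma(a)\cong b_0\oplus\lambda1$, this is a completely contractive representation. Relation (R1) holds because $\sigma(a)V=\lambda V=V\sigma(\alpha a)$.

For $a=(N,0,0,\dots)$ we have $(V+\sigma(a))\delta_0=2\delta_1$. Hence $\|V+\sigma(a)\|=2$.

In $\mathfrak C$, put $z=u^*a$, where $u$ is the generating unitary. Since $a\,\alpha(a)=0$, we have $z^2=0$. Therefore $\|z+z^*\|=\|z\|=1$, and
$$\|u+a\|^2=\|1+z+z^*+z^*z\|\le3.$$
So without (R2) the canonical map into $\mathfrak C$ is not even isometric. ∎
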